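\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hred}{\widetilde{H}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title[Betti numbers and polynomial space]
{Betti numbers of graph ideals capture polynomial space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational complexity of the homological invariants of graph
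ideals. Over every field, it is $\PS$-complete to decide whether the quotient by a
graph ideal is Cohen-Macaulay, whether it is Gorenstein, and whether its regularity or
its projective dimension is at most a given number. For every prime $p$, it is also
$\PS$-complete to decide whether any given one of these invariants differs in
characteristics $0$ and $p$. Unless $\NP=\PS$, it follows that Cohen-Macaulay graphs
have no combinatorial characterisation and that the Betti numbers obey no counting rule.

The construction also gives unconditional results. Every positive integer which can be
printed in polynomial space, although it may have exponentially many digits, is the
order of the homology of a flag complex with polynomially many vertices. Its prime
divisors are exactly the characteristics in which a certain graph of polynomial size
fails to be Cohen-Macaulay.
\end{abstract}

\maketitle

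\setcounter{section}{-1}
\section{\bf Introduction}

Let $K$ be a field, let $R$ be a polynomial ring over $K$, and let $I\subseteq R$ be a
homogeneous ideal. The Betti number $\beta_{i,j}$ of $R/I$ counts the generators of
degree $j$ in the $i$th module of a minimal graded free resolution, and
$\beta_i=\sum_j\beta_{i,j}$. These numbers determine the projective dimension and the
regularity of $R/I$, and they tell whether $R/I$ is Cohen-Macaulay or Gorenstein.

When $I$ is the ideal of a graph, one hopes to read all of this off the graph. The hope
is realised for many classes: for example, Cohen-Macaulay graphs are classified among
bipartite graphs \cite{HH} and among chordal graphs \cite{HHZ}. One obstacle in general
is the ground field. Extending \cite{TH}, Katzman \cite{Ka} showed that the first six
Betti numbers of a graph ideal are independent of $K$ and that the eighth need not be,
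and Javadekar \cite{Ja} has recently proved that the seventh is independent as well.
Dependence occurs for bipartite graphs \cite{DK} and is typical for a wide range of
random graphs \cite{BEY}. Two general questions lie behind this work. What
combinatorial meaning do the Betti numbers have? When, and in what way, do they depend
on the characteristic?

In this paper we show that both questions are as hard as polynomial-space computation.
Our main results are the following.
\begin{enumerate}
\item[(a)] Over any field, the graded Betti numbers of graph ideals realise every
function with polynomially many digits which is computable in polynomial space
(Theorem \ref{counting}).
\item[(b)] Over any field, the Cohen-Macaulay property, the Gorenstein property, the
projective dimension and the regularity of graph ideals all give $\PS$-complete
problems (Theorem \ref{complete}). So does the comparison of any of these invariants in
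characteristics $0$ and $p$ (Theorem \ref{dependence}).
\item[(c)] If an integer $a\geq1$ can be printed in polynomial space, then some graph
of polynomial size is Gorenstein when $\chr K\nmid a$ and is not Cohen-Macaulay
otherwise (Theorem \ref{arithmetic}). The largest order of a torsion class in the
homology of a flag complex on $v$ vertices is $2^{2^{\Theta(v)}}$
(Corollary \ref{mersenne}).
\end{enumerate}
Under standard assumptions of complexity theory, (a) and (b) exclude a combinatorial
classification of Cohen-Macaulay graphs, a combinatorial formula for the regularity,
and even a signed counting rule for the Betti numbers (Corollary \ref{norule}). All
three results rest on Theorem \ref{simulation}: the cohomology of an exponentially
large complex described by Boolean circuits is the homology of a flag complex whose
number of vertices is linear in the size of the circuits.

The complexity of computing the homology of a succinctly given complex was asked for in
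\cite{KP}. The problem is $\NP$-hard \cite{AS}, and so is computing the regularity of a
graph ideal \cite{Wo}. For flag complexes in characteristic zero, Crichigno and Kohler
\cite{CK} proved that the non-vanishing of a given homology group is
$\mathsf{QMA}_1$-hard, and Rudolph \cite{Ru} proved that it is $\PS$-complete. Thus the
case of a single graded Betti number in characteristic zero in Theorem
\ref{complete}(e) is due to Rudolph. For the detection of torsion, Weso{\l}owski
\cite{We} has obtained conditional $\mathsf{QMA}_1$-hardness. These last three results
come from quantum complexity theory. Our method is different. It works over $\Z$, and
it controls all homology groups at once as well as the top homology of all induced
subcomplexes, which is what the ring-theoretic statements require.

Several ingredients have precedents. Encoding a computation in the connectivity of a
space goes back to Reif \cite{Re}, and was used for Boolean formulas in \cite{GKMP} and
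for algebraic varieties in \cite{Sc}. Introducing a variable for each gate of a circuit
is Tseitin's device. Torsion is produced by repeated squaring in \cite{Ne} and
\cite{BEY}.

For a finite simple graph $G$ with vertices $\V(G)$ and edges $\E(G)$, let $\Delta(G)$
be the complex of independent sets of $G$. The complexes of this form are the flag
complexes, and the Stanley-Reisner ring $K[\Delta(G)]$ is the quotient of the
polynomial ring on $\V(G)$ by the graph ideal. We write $\beta^K_{i,j}(G)$,
$\beta^K_i(G)$, $\pd_K G$ and $\reg_K G$ for the invariants of this ring, and we call
$G$ Cohen-Macaulay or Gorenstein over $K$ if the ring is. A complex is
\emph{$K$-acyclic} if all its reduced homology groups with coefficients in $K$ vanish.
All reductions between problems are polynomial-time many-one reductions.

\section{Hochster's formula and polynomial space.}\label{section1}

We write $\Delta_W$ for the subcomplex of $\Delta$ induced on a set $W$ of vertices.
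The following two theorems may be found in Chapter 5 of \cite{BH}.

\begin{thm}[Hochster]\label{hochster}
For any graph $G$,
$$\beta^K_{i,j}(G)=\sum_{W\subseteq \V(G),\ \#W=j}
\dim_K\Hred_{j-i-1}(\Delta(G)_W;K).$$
In particular $\reg_K G$ is the largest $r$ such that
$\Hred_{r-1}(\Delta(G)_W;K)\neq0$ for some $W$.
\end{thm}

\begin{thm}[Reisner; Hochster, Stanley]\label{reisner}
The ring $K[\Delta]$ is Cohen-Macaulay if and only if $\Hred_i(\link_\Delta F;K)=0$ for
all faces $F$, including $F=\emptyset$, and all $i<\dim\link_\Delta F$. If in addition
the top homology of each of these links is one-dimensional, then $K[\Delta]$ is
Gorenstein.
\end{thm}

The upper bounds in our completeness results come from parallel linear algebra.

\begin{prop}\label{upper}
For a fixed field $K$, the numbers $\beta^K_{i,j}(G)$ can be computed from $(G,i,j)$ in
polynomial space. Hence $\beta_i^K(G)$, $\pd_KG$, $\reg_KG$ and the Cohen-Macaulay and
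Gorenstein properties can also be determined in polynomial space.
\end{prop}
\begin{proof}
We may assume that $K$ is a prime field. The rank over $K$ of an $M\times M$ matrix
with entries $0,\pm1$ is computed by uniform circuits of depth $O(\log^2M)$ \cite{Mu},
and hence in space $O(\log^2M)$ \cite{Bo}. If $G$ has $v$ vertices, the boundary
matrices of $\Delta(G)_W$ have at most $2^v$ rows and columns, and each entry can be
recomputed in polynomial time when it is needed. Now run through all $W$ and use
Theorem \ref{hochster}. The ring is Cohen-Macaulay when $\pd_KG$ equals the height of
the graph ideal, which is the least size of a vertex cover. It is Gorenstein when, in
addition, the last Betti number is $1$.
\end{proof}

A function from strings to non-negative integers is \emph{computable in polynomial
space} if a machine with polynomial work space prints its binary expansion on a
write-only tape. The expansion may have exponentially many digits, and the digit in any
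given position is then itself computable in polynomial space. We use machines only
through the following standard description.

\begin{lem}\label{machine}
Let $\varepsilon(w,y)\in\{0,1\}$ be computable in polynomial space. Given $w$, and $q$
in unary, one can construct in polynomial time an integer $m$ and Boolean circuits
$$\iota:\{0,1\}^q\to\{0,1\}^m,\quad \sigma:\{0,1\}^m\to\{0,1\}^m,\quad
\omega:\{0,1\}^m\to\{0,1\}$$
such that $\varepsilon(w,y)=\omega\big(\sigma^{2^m}(\iota(y))\big)$ for all
$y\in\{0,1\}^q$.
\end{lem}
\begin{proof}
Encode the configurations of the machine by strings of length $m$. Let $\iota(y)$ be
the initial configuration, let $\sigma$ perform one step and fix halting
configurations, and let $\omega$ read the answer. A halting computation repeats no
configuration, so it ends within $2^m$ steps.
\end{proof}

\section{Graph ideals from unions of boxes.}\label{section2}

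A \emph{circuit presentation} consists of integers $k,n\geq1$, circuits $C_i$ with $n$
inputs for $1\leq i\leq k$, circuits $C_{ij}$ with $2n$ inputs for $1\leq i<j\leq k$,
and a string $u_0\in\{0,1\}^n$ with $C_1(u_0)=1$. It presents the following flag
complex $X$. The vertices are the pairs $(i,u)$ with $C_i(u)=1$. The edges join
$(i,u)$ to $(j,u')$ whenever $i<j$ and $C_{ij}(u,u')=1$. We call $(1,u_0)$ the base
vertex. The \emph{size} of the presentation is $kn$ plus the total number of gates.
Note that $X$ may have $k2^n$ vertices.

After moving negations to the inputs, which changes the size by a bounded factor, we
may assume that every gate is an AND or an OR of two arguments, each of which is an
earlier gate, an input or a negated input. We also assume that the output of each
circuit is a gate, and that different circuits share no gates.

We first realise $X$, up to homology, as the solution set of a system of clauses.
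Introduce real coordinates
$$b_i\ \ (1\leq i\leq k),\qquad r_{i,a}\ \ (1\leq i\leq k,\ 1\leq a\leq n),\qquad
z_g\ \ (g\text{ a gate}),\qquad t.$$
The vector $r_i=(r_{i,1},\dots,r_{i,n})$ is the input of $C_i$, and $(r_i,r_j)$ is the
input of $C_{ij}$. An \emph{atom} is a condition $[x\leq0]$ or $[x\geq1]$ on one
coordinate $x$, and a \emph{clause} is a disjunction of atoms. To the arguments of
gates we attach atoms: $[z_g\geq1]$ to a gate $g$, $[r_{i,a}\geq1]$ to an input, and
$[r_{i,a}\leq0]$ to a negated input. Write $z(C)$ for the coordinate of the output gate
of a circuit $C$. Our clauses are these.
\begin{enumerate}
\item[(C1)] $[b_1\geq1]\vee\dots\vee[b_k\geq1]$.
\item[(C2)] $[b_i\leq0]\vee[r_{i,a}\leq0]\vee[r_{i,a}\geq1]$ for all $i,a$.
\item[(C3)] For each gate $g$ whose arguments have atoms $\alpha,\alpha'$: the clauses
$[z_g\leq0]\vee\alpha$ and $[z_g\leq0]\vee\alpha'$ if $g$ is an AND, and the clause
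$[z_g\leq0]\vee\alpha\vee\alpha'$ if $g$ is an OR.
\item[(C4)] $[b_i\leq0]\vee[z(C_i)\geq1]$ for all $i$, and
$[b_i\leq0]\vee[b_j\leq0]\vee[z(C_{ij})\geq1]$ for all $i<j$.
\item[(C5)] $[t\leq0]\vee[b_i\leq0]$ for all $i\geq2$, and $[t\leq0]\vee\alpha_a$ for
all $a$. Here $\alpha_a$ is $[r_{1,a}\geq1]$ or $[r_{1,a}\leq0]$ according as the $a$th
digit of $u_0$ is $1$ or $0$.
\end{enumerate}
Let $S$ be the set of points which satisfy all the clauses, have $t\geq0$, and have all
other coordinates in $[0,1]$. It is a finite union of closed convex polyhedra. Let
$S^+=S\cup\{\infty\}$ be its one-point compactification.

\begin{lem}\label{solutions}
For every coefficient group, $\Hred^j(S^+)\cong\Hred^j(X)$ for all $j$.
\end{lem}
\begin{proof}
Consider a point of $S$. If $b_i>0$, then $r_i\in\{0,1\}^n$ by (C2). If the input of a
circuit is a string of zeros and ones, then (C3) and induction on the gates show that
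\begin{equation}\label{sound}
z_g>0\ \Longrightarrow\ \text{the gate $g$ has value $1$ on this input.}
\end{equation}
By (C4), the pairs $(i,r_i)$ with $b_i>0$ therefore form a face of $X$, which is
non-empty by (C1). Let $\psi\in|X|$ be the point of this face whose barycentric
coordinates are proportional to the $b_i$. It depends continuously on the point of $S$,
since $r_i$ is locally constant where $b_i>0$. If $t>0$, then $\psi$ is the base vertex
by (C5). We obtain a proper map $\varphi=(\psi,t)$ from $S$ to the space $Y$ obtained
by attaching a ray to $|X|$ at the base vertex.

We claim that every fibre of $\varphi$ is non-empty and contractible. On a fibre, $t$
is fixed, and so is $b$, because $\max_ib_i=1$. The vectors $r_i$ with $b_i>0$ are
fixed too. Call a circuit $C_i$ or $C_{ij}$ \emph{live} if $b$ is positive at all of
its indices. A live circuit has a fixed input, on which it outputs $1$. Let $\pi$ be
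the point at which $r_i=0$ whenever $b_i=0$, the gate coordinates of each live circuit
are the values of its gates, and all other gate coordinates are $0$. Then $\pi$ lies in
the fibre. We contract the fibre to $\pi$ in three stages, moving one coordinate at a
time along a line segment.

First, in each circuit which is not live, lower the coordinates $z_g$ to $0$, from the
last gate to the first. The atom $[z_g\geq1]$ occurs only in the clauses of later
gates, whose coordinates are already $0$, and possibly in a clause (C4), which holds
because of $b$. So no clause is violated. Second, for each $i$ with $b_i=0$, move $r_i$
to $0$. Each clause involving $r_i$ now holds because of another atom. Third, consider
a live circuit. By (\ref{sound}), its gates of value $0$ have coordinate $0$. Raise the
coordinates of its gates of value $1$ to $1$, from the first gate to the last. The atom
$[z_g\leq0]$ occurs only in the clauses (C3) of $g$ itself, and these continue to hold
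because the atoms of the true arguments of $g$ are already satisfied. This proves the
claim.

The extension $S^+\to Y\cup\{\infty\}$ is thus a surjection of compact polyhedra with
contractible fibres. By the Vietoris-Begle theorem (see Chapter 6 of \cite{Sp}) it
induces isomorphisms in cohomology. Finally, $Y\cup\{\infty\}$ is $|X|$ with a closed
interval attached at one end.
\end{proof}

We now cover the complement of $S$ by boxes. Add one more coordinate $s_c$ for each
clause $c$, let $N$ be the total number of coordinates, and regard $S$ as a subset of
$\R^N$ by setting every $s_c=0$. The new coordinates are needed only for the
regularity. Say that $[x\geq1]$ is \emph{nearly true} if $x>1/2$, and that $[x\leq0]$
is \emph{nearly true} if $x<1/2$. Let $\mathcal B$ be the following indexed family of
subsets of $\R^N$.
\begin{enumerate}
\item[(B1)] The set $\{x<0\}$ for every coordinate $x$, and the set $\{x>1\}$ for each
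of the coordinates $b_i$, $r_{i,a}$ and $z_g$.
\item[(B2)] For each clause $c$, the set on which all atoms of $c$ are false.
\item[(B3)] For each clause $c$ and each atom $\alpha$ of $c$, the set on which $s_c>0$
and $\alpha$ is nearly true.
\end{enumerate}
Each of these is a \emph{box}, that is, a product of non-empty open intervals. All
finite endpoints of these intervals lie in $\{0,1/2,1\}$.

\begin{lem}\label{escape}
\begin{enumerate}
\item[(a)] The union of the boxes in $\mathcal B$ is $\R^N-S$.
\item[(b)] From every point $y\notin S$ there is a path to infinity which meets only
those boxes of $\mathcal B$ that contain $y$.
\end{enumerate}
\end{lem}
\begin{proof}
A point outside the boxes (B1) and (B2) satisfies the conditions defining $S$, except
that we know only $s_c\geq0$. Each clause has a true, and hence nearly true, atom at
this point. So the point avoids the boxes (B3) exactly when all $s_c=0$. This proves
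(a).

For (b), suppose first that $y$ lies in a box (B1). Move the offending coordinate away
from $[0,1]$ to infinity. It crosses no endpoint of an interval, so no new box is
entered. If $y$ lies in a box (B3), increase $s_c$ to infinity; the only finite
endpoint in this coordinate is $0$.

Suppose now that $y$ lies in the box (B2) of a clause $c$. Move to $1/2$ each
coordinate which occurs in $c$ and lies in $(0,1)$. No new box is entered, since an
interval of ours which contains $1/2$ contains all of $(0,1)$. At the resulting point
no atom of $c$ is nearly true. Now increase $s_c$ to infinity. The only boxes that
could be entered are the boxes (B3) of $c$, and the path misses these.
\end{proof}

\begin{thm}\label{simulation}
From a circuit presentation of size $s$ of a complex $X$ one can construct in
polynomial time a graph $G$ with $O(s)$ vertices and an integer $N$ with the following
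properties.
\begin{enumerate}
\item[(a)] $\Hred_i(\Delta(G))\cong\Hred^{N-1-i}(X)$ for all $i$, with coefficients in
$\Z$ or in any field.
\item[(b)] For every field $K$ we have $\reg_KG\leq N$, with equality if and only if
$X$ is disconnected.
\end{enumerate}
\end{thm}
\begin{proof}
The vertices of $G$ are the members of $\mathcal B$, and two of them are adjacent when
they are disjoint. There are $O(s)$ of them, since the clauses contain $O(s)$ atoms in
all. Boxes which meet pairwise have a common point, so $\Delta(G)$ is the nerve of
$\mathcal B$. For $W\subseteq\mathcal B$ let $U_W$ be the union of the boxes in $W$. By
the nerve theorem and Alexander duality in the sphere $\R^N\cup\{\infty\}$,
\begin{equation}\label{duality}
\Hred_i(\Delta(G)_W)\cong\Hred_i(U_W)\cong
\Hred^{N-1-i}\big((\R^N-U_W)\cup\{\infty\}\big).
\end{equation}
Taking $W=\mathcal B$ and using Lemmas \ref{escape}(a) and \ref{solutions}, we obtain
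(a).

The groups (\ref{duality}) vanish for $i\geq N$, so $\reg_KG\leq N$ by Theorem
\ref{hochster}. If $X$ is disconnected, equality follows from (a). Conversely, suppose
that $\reg_KG=N$. Then, for some $W$, the space $(\R^N-U_W)\cup\{\infty\}$ is
disconnected. As $\R^N-U_W$ is a finite union of closed convex sets, it has a bounded
component $Z$. If $Z$ contained a point $y\notin S$, the path of Lemma \ref{escape}(b)
would stay outside $U_W$, and $Z$ would be unbounded. Hence
$Z\subseteq S\subseteq\R^N-U_W$, and $Z$ is a compact component of $S$. Thus $S^+$ is
disconnected, and so is $X$ by Lemma \ref{solutions}.
\end{proof}

\section{Graph ideals from flag manifolds.}\label{section3}

The Cohen-Macaulay property involves the links of all faces, and Theorem
\ref{simulation} says little about these. We therefore replace $\Delta(G)$ by the
boundary of a regular neighbourhood of it in a sphere, where all proper links are
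homology spheres. This can be done within flag complexes and with few vertices.

\begin{lem}\label{sphere}
If $G$ has $v$ vertices, then $\Delta(G)$ is an induced subcomplex of a flag
triangulation $\Sigma$ of the $(v-1)$-sphere with $2v+\#\E(G)$ vertices. The graph of
$\Sigma$ can be constructed in polynomial time.
\end{lem}
\begin{proof}
Start with the boundary of the $v$-dimensional cross-polytope, and identify the
vertices of one facet with $\V(G)$. Subdivide, one after another, the edges of this
facet which belong to $\E(G)$. Subdividing an edge $xy$ of a flag complex gives a flag
complex: in its graph, the edge $xy$ is removed and a new vertex is joined to $x$, to
$y$ and to their common neighbours. At the end, the subcomplex induced on $\V(G)$ is
flag and has the same edges as $\Delta(G)$.
\end{proof}

\begin{thm}\label{manifold}
From a graph $G$ with $v\geq3$ vertices one can construct in polynomial time a graph
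$H$ with $O(v^3)$ vertices such that $\Delta(H)$ is a homology manifold of dimension
$v-2$ and the following hold for every field $K$.
\begin{enumerate}
\item[(a)] If $\Delta(G)$ is $K$-acyclic, then $H$ is Gorenstein over $K$.
\item[(b)] If $\Delta(G)$ is not $K$-acyclic, then $H$ is not Cohen-Macaulay over $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\Sigma$ as in Lemma \ref{sphere} and put $D=v-1$. Let $A=\V(G)$, let $B$ be the
set of the other vertices of $\Sigma$, and order $A$ and $B$ linearly. Define a complex
$M$ whose vertices are the pairs $(a,b)\in A\times B$ such that $ab$ is an edge of
$\Sigma$. A set of pairs is a face of $M$ if it is a chain in the product order and its
entries together form a face of $\Sigma$. Since $\Sigma$ is flag, both conditions can
be checked two pairs at a time. So $M=\Delta(H)$ for a graph $H$ with $O(v^3)$
vertices, which can be constructed in polynomial time.

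Let $f:|\Sigma|\to[0,1]$ be linear on simplices, equal to $0$ on $A$ and equal to $1$
on $B$. The level set $f^{-1}(1/2)$ is the union of cells $|F|\times|F'|$, where
$F\subseteq A$ and $F'\subseteq B$ are non-empty and $F\cup F'\in\Sigma$. The complex
$M$ is the usual staircase triangulation of these products. Moreover
$f^{-1}((0,1))\cong|M|\times(0,1)$ is an open subset of the $D$-sphere. Hence $|M|$ has
the local homology of a $(D-1)$-manifold at each point. In other words, $M$ is pure of
dimension $D-1$, and the link of each non-empty face has the homology of a sphere of
its own dimension. By Theorem \ref{reisner} it remains to examine $\Hred_*(M;K)$.

The sets $f^{-1}([0,1/2])$ and $f^{-1}([1/2,1])$ deformation retract onto
$\Sigma_A=\Delta(G)$ and $\Sigma_B$. With coefficients in $K$, the Mayer-Vietoris
sequence gives
\begin{equation}\label{MV}
\Hred_i(M)\cong\Hred_i(\Sigma_A)\oplus\Hred_i(\Sigma_B)\qquad(i\leq D-2)
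\end{equation}
and an exact sequence
$$0\to K\to\Hred_{D-1}(M)\to\Hred_{D-1}(\Sigma_A)\oplus\Hred_{D-1}(\Sigma_B)\to0.$$
Alexander duality gives $\Hred_i(\Sigma_B)\cong\Hred^{D-1-i}(\Sigma_A)$. If $\Sigma_A$
is $K$-acyclic, then so is $\Sigma_B$, and $M$ has the homology of a $(D-1)$-sphere.
This proves (a).

Otherwise $\Hred_i(\Sigma_A)\neq0$ for some $0\leq i\leq D-1$. If $i\leq D-2$, then
$\Hred_i(M)\neq0$ by (\ref{MV}). If $i=D-1$, then $\Hred_0(\Sigma_B)\neq0$, and
(\ref{MV}) gives $\Hred_0(M)\neq0$ since $D\geq2$. In both cases $M$ has homology below
its dimension, and (b) follows.
\end{proof}

The ideal of $H$ has height $h=\#\V(H)-(v-1)$. In case (a) we have $\pd_KH=h$ and
$\beta^K_{h+1}(H)=0$. In case (b) we have $\pd_KH>h$ and $\beta^K_{h+1}(H)\neq0$.

\section{The complexity of Betti numbers of graph ideals.}\label{section4}

We apply the two constructions to the configuration graph of a machine, modified so
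that its homology is known exactly.

\begin{lem}\label{forest}
Let $f$ be computable in polynomial space, and suppose that $f(w)$ has polynomially
many digits. From $w$ one can construct in polynomial time a circuit presentation of a
one-dimensional complex $X$ with
$$\Hred^0(X;\Z)\cong\Hred^1(X;\Z)\cong\Z^{f(w)}.$$
\end{lem}
\begin{proof}
Choose $q$, polynomial in the length of $w$, with $f(w)<2^q$. Read strings
$y\in\{0,1\}^q$ as integers, and let $\varepsilon(w,y)=1$ exactly when $y\geq f(w)$.
Take $m,\iota,\sigma,\omega$ from Lemma \ref{machine}. Consider the nodes $(y,c,\tau)$,
where $c\in\{0,1\}^m$ and $0\leq\tau\leq2^m$, together with a root $*$. Join each node
$x\neq*$ by an edge to its successor, which is
$$
\begin{cases}
(y,\sigma(c),\tau+1)&\text{if }\tau<2^m,\\
*&\text{if }\tau=2^m\text{ and }\omega(c)=1,\\
(y,\iota(y),0)&\text{if }\tau=2^m\text{ and }\omega(c)=0.
\end{cases}
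$$
Let $X$ be the barycentric subdivision of this graph. It has a circuit presentation
with $k=2$, in which the vertices of type $1$ are the nodes, those of type $2$ are the
edges, each named by the node at which it starts, and the base vertex is $*$.

Following successors from $(y,c,\tau)$, we reach either $*$ or $(y,\iota(y),0)$. If
$\varepsilon(w,y)=1$, the latter node leads to $*$. If $\varepsilon(w,y)=0$, it leads
back to itself. So there is the component of the root, and there is one further
component for each $y<f(w)$. The first has one edge fewer than it has nodes, and is a
tree. Each of the others has as many edges as nodes, and so has exactly one cycle.
\end{proof}

\begin{thm}\label{counting}
Let $f$ be computable in polynomial space, with polynomially many digits. From $w$ one
can construct in polynomial time a graph $G$, with $v$ vertices say, and an integer $N$
such that for every field $K$:
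\begin{enumerate}
\item[(a)] $\beta^K_{v-N,v}(G)=f(w)$;
\item[(b)] $\Delta(G)$ is $K$-acyclic if and only if $f(w)=0$;
\item[(c)] $\reg_KG<N$ if $f(w)=0$, and $\reg_KG=N$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{simulation} to the complex of Lemma \ref{forest}. This gives (b) and
(c). By Theorem \ref{hochster}, $\beta^K_{v-N,v}(G)$ is the dimension of
$\Hred_{N-1}(\Delta(G);K)\cong\Hred^0(X;K)$, which gives (a).
\end{proof}

By Proposition \ref{upper}, no other functions can be obtained as in (a).

\begin{thm}\label{complete}
For every field $K$, each of the following problems is $\PS$-complete.
\begin{enumerate}
\item[(a)] Is a given graph Cohen-Macaulay over $K$?
\item[(b)] Is a given graph Gorenstein over $K$?
\item[(c)] Given $G$ and $r$, is $\pd_KG\leq r$?
\item[(d)] Given $G$ and $r$, is $\reg_KG\leq r$?
\item[(e)] Given $G$, $i$ and $j$, is $\beta^K_{i,j}(G)=0$? Given $G$ and $i$, is
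$\beta^K_i(G)=0$?
\end{enumerate}
Problems {\rm(a)--(c)} remain $\PS$-hard on graphs whose complex is a homology manifold
and which are either Gorenstein over every field or Cohen-Macaulay over none.
\end{thm}
\begin{proof}
All the problems lie in $\PS$ by Proposition \ref{upper}. Given a language
$\mathcal L$ in $\PS$, put $f(w)=0$ for $w\in\mathcal L$ and $f(w)=1$ otherwise, and
take $G$ from Theorem \ref{counting}. Parts (c) and (a) of that theorem reduce
$\mathcal L$ to problem (d) and to the first problem in (e). Now let $H$ be obtained
from $G$ by Theorem \ref{manifold}. If $w\in\mathcal L$, then $H$ is Gorenstein over
every field, and otherwise it is Cohen-Macaulay over none. With the remark following
Theorem \ref{manifold}, this reduces $\mathcal L$ to each of the remaining problems.
\end{proof}

To interpret the theorem we follow the usual convention (see \cite{Pa}). A
combinatorial characterisation of a property provides certificates which can be checked
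in polynomial time, and so places the property in $\NP$. A counting rule for a function
expresses it as the number of such certificates, and so places it in $\#\mathsf P$. A
signed counting rule expresses it as a difference of two such numbers.

\begin{cor}\label{norule}
Fix a field $K$. Unless $\NP=\PS$, none of the properties in Theorem \ref{complete},
and none of their negations, has a combinatorial characterisation, and
$\beta^K_{i,j}(G)$ has no counting rule. Unless $\mathsf{PP}=\PS$, it has no signed
counting rule.
\end{cor}
\begin{proof}
The first assertion holds because $\PS$ is closed under complements. The positivity of
a function with a counting rule is a problem in $\NP$, and the positivity of a function
with a signed counting rule is a problem in $\mathsf{PP}$.
\end{proof}

By contrast, the alternating sums $\sum_i(-1)^i\beta_{i,j}^K(G)$ do have a signed
counting rule, by Theorem \ref{hochster}. Cohen-Macaulay bipartite graphs have a simple
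description \cite{HH}, but this does not extend to the projective dimension.

\begin{cor}\label{bipartite}
Problem {\rm(c)} of Theorem \ref{complete} is $\PS$-complete for bipartite graphs.
\end{cor}
\begin{proof}
By Theorem \ref{counting}(b), it is $\PS$-hard to decide whether $\Delta(G)$ is
$K$-acyclic. Replacing an edge of a graph by a path of length four suspends its
independence complex up to homotopy \cite{Cs}. Doing this to every edge, we may assume
that $G$ is bipartite. Let $v=\#\V(G)$, and form a bipartite graph $G'$ by replacing
each vertex by $v+1$ pairwise non-adjacent copies with the same neighbours. Then
$\Delta(G')_W$ is homotopy equivalent to the subcomplex of $\Delta(G)$ induced on the
image of $W$.

If $\Delta(G)$ is not $K$-acyclic, it has homology in some degree at most $v-1$, and
Theorem \ref{hochster} with $W=\V(G')$ gives $\pd_KG'\geq v(v+1)-v=v^2$. If it is
$K$-acyclic, each $W$ which contributes to a Betti number of $G'$ omits all copies of
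some vertex. Then $\pd_KG'\leq v(v+1)-(v+1)<v^2$.
\end{proof}

\section{Graph ideals with prescribed dependence on the characteristic.}
\label{section5}

To produce torsion we use group presentations. Recall that the presentation complex has
one vertex, a loop for each generator and a $2$-cell for each relator. Its only
non-zero cellular boundary map is the matrix of exponent sums of the relators.

\begin{lem}\label{presentation}
Consider a group presentation whose relators are non-empty words of bounded length, and
whose generators and relators are named by strings of length $n$. Suppose that circuits
of total size $s\geq n$ recognise these names and compute the letters of each relator
from its name. Then the presentation complex has a triangulation with a circuit
presentation of size $O(s)$, which can be constructed in polynomial time.
\end{lem}
\begin{proof}
Divide each loop into three edges. Divide the $2$-cell of a relator of length $l$ into
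a central $3l$-gon and a ring of $3l$ quadrilaterals. The result is a regular cell
complex. Each cell other than the original vertex is named by a generator or a relator
together with a label from a bounded set. Whether one cell is a face of another is
decided by the labels, the given circuits and a bounded number of comparisons of names.
The barycentric subdivision is flag, and we present it with $k=3$, the vertices of type
$i$ being the cells of dimension $i-1$.
\end{proof}

\begin{thm}\label{arithmetic}
Let $a$ be a function from strings to positive integers which is computable in
polynomial space; the number $a(w)$ may have exponentially many digits. From $w$ one
can construct in polynomial time graphs $G$ and $H$ and an integer $d$ with the
following properties.
\begin{enumerate}
\item[(a)] $\Hred_d(\Delta(G);\Z)\cong\Z/a(w)\Z$, and $\Hred_i(\Delta(G);\Z)=0$ for
$i\neq d$.
\item[(b)] $H$ is Gorenstein over $K$ if $\chr K$ is zero or does not divide $a(w)$,
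and $H$ is not Cohen-Macaulay over $K$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $q$, polynomial in the length of $w$, such that $a(w)$ has at most $Q=2^q$
digits, and write $a(w)=\sum_{j=0}^{Q-1}\varepsilon(w,j)2^{Q-1-j}$. Apply Lemma
\ref{machine} to $\varepsilon$. Take generators
$$e,\qquad y_0,\dots,y_Q,\qquad
x_{c,\tau}\quad(c\in\{0,1\}^m,\ 0\leq\tau\leq2^m),$$
subject to the relations
\begin{align*}
x_{c,\tau}&=x_{\sigma(c),\tau+1}\quad(\tau<2^m),&
x_{c,2^m}&=e^{\omega(c)},\\
y_{j+1}&=y_j^2\,x_{\iota(j),0}\quad(0\leq j<Q),&
y_0&=1,
\end{align*}
and one last relation $y_Q=1$. Lemma \ref{presentation} gives a circuit presentation of
polynomial size for a triangulation $X$ of the presentation complex.

Each relation but the last eliminates the generator on its left-hand side. They give in
turn $x_{\iota(j),0}=e^{\varepsilon(w,j)}$ and $y_Q=e^{a(w)}$. Hence
$\HH_1(X;\Z)\cong\Z/a(w)\Z$. There are as many relations as generators, so the boundary
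matrix is square with finite cokernel, and $\HH_2(X;\Z)=0$. Thus the only possibly
non-zero reduced integral cohomology group of $X$ is $\HH^2(X;\Z)\cong\Z/a(w)\Z$.
Theorem \ref{simulation} gives (a) with $d=N-3$, and Theorem \ref{manifold} gives (b).
\end{proof}

For each graph, only finitely many characteristics give Betti numbers different from
the rational ones. The next two corollaries show how large this finite set and its
members can be.

\begin{cor}\label{primes}
Let $\mathcal P$ be any set of primes whose binary expansions can be recognised in
polynomial space. For each $n$ there is a graph with $n^{O(1)}$ vertices which fails to
be Cohen-Macaulay exactly in the characteristics $p\in\mathcal P$ with $p<2^n$, and is
Gorenstein in all others.
\end{cor}
\begin{proof}
Apply Theorem \ref{arithmetic} to the product of these primes. A product of at most
$2^n$ numbers with $n$ digits is computed by a balanced tree of multiplications, hence
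by uniform circuits of depth polynomial in $n$, and so in polynomial space \cite{Bo}.
\end{proof}

\begin{cor}\label{mersenne}
For each $q\geq2$ there is a flag complex with $O(\log q)$ vertices whose only non-zero
reduced integral homology group is $\Z/(2^q-1)\Z$. The largest order of a torsion class
in the homology of a flag complex with $v$ vertices is $2^{2^{\Theta(v)}}$ as
$v\to\infty$.
\end{cor}
\begin{proof}
Use the generators $y_0,\dots,y_q$ and the relations $y_{j+1}=y_j^2$ for $0\leq j<q$
and $y_q=y_0$. The boundary matrix is square with cokernel $\Z/(2^q-1)\Z$. Numbers with
$O(\log q)$ digits can be compared and incremented by circuits of size $O(\log q)$, so
Lemma \ref{presentation} and Theorem \ref{simulation} give the first statement. Adding
isolated vertices to the complex, we obtain the lower bound in the second.

For the upper bound, the order of the torsion subgroup of a homology group divides a
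non-zero minor of a boundary matrix. This matrix has at most $2^v$ columns, each of
Euclidean length at most $\sqrt v$. By Hadamard's inequality the minor is at most
$v^{2^{v-1}}$ in absolute value.
\end{proof}

In particular, if $p=2^q-1$ is prime, there is a graph with $O((\log\log p)^3)$
vertices which is Gorenstein in every characteristic except $p$, where it is not
Cohen-Macaulay.

\begin{thm}\label{dependence}
Fix a prime $p$ and one of the following invariants of a graph: the Cohen-Macaulay
property, the Gorenstein property, the projective dimension, the regularity, or a Betti
number $\beta_i$ or $\beta_{i,j}$ whose indices are part of the input. It is
$\PS$-complete to decide whether this invariant differs over $\Q$ and over $\Z/p\Z$. It
is $\PS$-hard to decide whether it depends on the field.
\end{thm}
\begin{proof}
The first problem lies in $\PS$ by Proposition \ref{upper}. Let $\mathcal L$ be a
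language in $\PS$. In each case we construct from $w$ a graph whose invariant differs
over $\Q$ and $\Z/p\Z$ if $w\in\mathcal L$, and is the same over all fields otherwise.

Put $a(w)=p$ for $w\in\mathcal L$ and $a(w)=1$ otherwise, and take $G$, $H$ and $d$
from Theorem \ref{arithmetic}. Let $v=\#\V(G)$ and let $h$ be the height of the ideal
of $H$. The graph $H$ serves for the two properties, for the projective dimension and
for $\beta_{h+1}$. The graph $G$ serves for $\beta_{v-d-1,v}$.

For the regularity, take instead $G$ and $N$ from Theorem \ref{counting}, with $f(w)=0$
for $w\in\mathcal L$ and $f(w)=1$ otherwise. Fix a graph $G_0$ such that $\Delta(G_0)$
triangulates the presentation complex of $\langle e\mid e^p\rangle$. This
two-dimensional complex has a non-zero $2$-cycle over $K$ only when $\chr K=p$. So
$\reg_KG_0=3$ in characteristic $p$, and $\reg_KG_0\leq2$ otherwise. Let $G_1$ be the
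disjoint union of $G_0$ and $N-3$ edges. Regularity is additive on disjoint unions of
graphs, so $\reg_KG_1=N$ in characteristic $p$, and $\reg_KG_1<N$ otherwise. Finally,
form $G_2$ by joining every vertex of $G$ to every vertex of $G_1$. Then $\Delta(G_2)$
is the disjoint union of $\Delta(G)$ and $\Delta(G_1)$, and Theorem \ref{hochster}
gives $\reg_KG_2=\max\{\reg_KG,\reg_KG_1\}$. If $w\notin\mathcal L$, this equals $N$
over every field. If $w\in\mathcal L$, it equals $N$ only in characteristic $p$.
\end{proof}

Two questions are not settled here. We have not shown that the last problem of Theorem
\ref{dependence} lies in $\PS$; the difficulty is that the prime involved may have
exponentially many digits. Also, the theorem concerns one invariant at a time. We have
not determined the complexity of deciding whether \emph{all} Betti numbers of a graph
are independent of the field, since our constructions do not control the torsion in
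every induced subcomplex.

\end{document}
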